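\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[margin=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\kk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
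\newcommand{\tH}{\widetilde{\mathcal{H}}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\sX}{\mathsf{X}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}

\title{Hecke algebra representations on real Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an action of a Hecke algebra with parameter $-1$ on the integral cohomology of all split real regular semisimple Hessenberg varieties, in every Lie type.
Modulo $2$ it is Tymoczko's dot action.
In contrast to the case of the real toric varieties of Weyl chambers, it cannot in general be replaced by an action of the Weyl group.
We prove a fixed point formula for its Euler character, which in type~$A$ gives a real analogue of the Shareshian--Wachs formula.
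We also realize all Specht modules at $q=-1$, over any field, as the top homology of real Springer fibres.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
The toric variety associated to the Weyl chambers is the smallest connected member of the family of regular semisimple Hessenberg varieties \cite{DPS}. The largest member is the flag variety.
The Weyl group $W$ has no natural action on the varieties in between.
Nevertheless, the representation of $W$ on the cohomology of the toric variety \cite{Procesi} extends to the whole family as the \emph{dot action} of Tymoczko \cite{Tymoczko}.
In type~$A$ its character is given by a chromatic quasisymmetric function, as conjectured by Shareshian and Wachs \cite{SW} and proved in \cite{BC,GP}.

For the real loci, such a theory has been developed in the toric case.
Henderson \cite{Henderson} computed the representation in type~$A$.
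Cho, Choi and Kaji \cite{CCK} gave a general description of finite group representations on real toric spaces and made it explicit in types $A$ and $B$; see \cite{CKP,CYY,CY,Yoon} for later work on Betti numbers and products.
For the other real Hessenberg varieties, the mod $2$ cohomology is that of the complex variety with the degrees halved \cite{HHP} (see also \cite{DP}).
We know of no earlier counterpart of the dot action on their integral or rational cohomology.
Its two usual constructions are unavailable.
The compact torus is replaced by a finite $2$-group $M$, so localization fails rationally, and the real regular elements of a split Cartan subalgebra form a union of contractible chambers, so there is no braid monodromy.

In this paper we construct the missing action.
The algebra which acts is an extension $\tH$ by $M$ of the Iwahori--Hecke algebra $\cH$ of $W$ at $q=-1$.
We show that $\tH$ acts on the integral cohomology of every split real regular semisimple Hessenberg variety, and that this action is the dot action modulo $2$ (Theorem~\ref{thm:main}).
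The Hecke algebra cannot be avoided.
There is a real Hessenberg variety of type $A_5$ on which no integral action of the Weyl group is compatible with the mod $2$ dot action (Theorem~\ref{thm:noW}).

We then compute the character of the alternating sum of the cohomology groups, on elements lying over elements of $W$ of odd order, by a fixed point formula valid in all types (Theorem~\ref{thm:character}).
In type $A$ this determines the virtual module.
If $\Gamma$ is the graph of the Hessenberg function $h$, the result is the real Shareshian--Wachs formula
\[
\sum_i(-1)^i\ch H^i(X^\R_h;\Q)=\sum_{I\sqcup J=[n]}\sX_{\Gamma[I]}(-1)^+\,\sX_{\Gamma[J]}(-1)^-
\]
of Theorem~\ref{thm:SW}, where $\pm$ denote two explicit substitutions.
In the toric case there is no cancellation on the left, and the Foulkes modules of \cite{CCK} reappear.
For general $h$ the formula does not determine the individual Betti numbers, and we leave that problem open.

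In Section~\ref{sec:springer} the same construction is used to realize prescribed representations.
Over any field, the top homology groups of the real Springer fibres of $GL_n$ are exactly the Specht modules of $\cH$ (Theorem~\ref{thm:springer}).
This is a topological counterpart of a theorem of Lauda and Russell \cite{LR} on an algebraically defined odd cohomology, which was identified with the cohomology of real Springer fibres for two-row partitions in \cite{ENW}.

The closest earlier work is in Springer theory.
Hecke algebras at $-1$ arise as endomorphism algebras of nearby cycle sheaves for symmetric spaces \cite{Grinberg}, and related extensions by finite groups appear in \cite{GVX}.
From the former result, Chen and Nadler \cite{CN} deduced that $\C\otimes\cH$ is the endomorphism algebra of the real Springer sheaf in classical types, so that it acts on the complex cohomology of real Springer fibres. They also announced a proof for all types.
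Our starting point, Theorem~\ref{thm:end}, is an integral and $M$-extended version of this statement for split groups, proved independently by an explicit correspondence.
Springer theory was applied to complex Hessenberg varieties in \cite{BaC}.

Throughout, $\kk$ denotes $\Z$ or a field, and $[n]=\{1,\ldots,n\}$.

\section{Hecke algebra action on spaces over a Lie algebra}\label{sec:action}
In this section we attach a module over a Hecke algebra to every equivariant space over a split real Lie algebra.
We use the following notation.
\begin{itemize}
\item $G\supset B=TU$: the real points of a split connected reductive group with connected centre, and of a Borel subgroup with split maximal torus $T$. Adjoint groups and $GL_n$ are allowed.
\item $\fg\supset\fb=\ft\oplus\fu$: the Lie algebras, and $d=\dim\fb$. The adjoint action is written $gx$. Roots are extended to $\fb$ by zero on $\fu$.
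\item $K\subset G$: a maximal compact subgroup whose Cartan involution inverts $T$. Then $M=K\cap T$ is the $2$-torsion subgroup of $T$, and $\cB=G/B=K/M$.
\item $W$: the Weyl group. For a simple reflection $s$ with root $\alpha_s$, we fix a root homomorphism $\varphi_s\colon SL_2(\R)\to G$ taking $SO(2)$ into $K$.
\item $r_\theta=r^s_\theta$: the image under $\varphi_s$ of the rotation by $\theta$. We put $\dot s=r_{\pi/2}$ and $m_s=r_\pi=\alpha_s^\vee(-1)$.
\item $\tW\subset K$: the extension of $W$ by $M$ generated by $M$ and the $\dot s$. The $\dot s$ satisfy the braid relations \cite{Tits}.
\item $\ft^+\subset\ft$: the open dominant chamber, with a fixed element $S\in\ft^+$.
\end{itemize}

\begin{dfn}
Let $\tH$ be the ring generated by $\Z[M]$ and elements $T_s$, one for each simple reflection, subject to the braid relations and
\[
T_s\,m=s(m)\,T_s\quad(m\in M),\qquad (T_s-1)(T_s-m_s)=0 .
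\]
Let $\cH$ be its quotient by the relations $m=1$ for $m\in M$.
\end{dfn}

For a reduced expression $w=s_1\cdots s_l$ we put $T_w=T_{s_1}\cdots T_{s_l}$.
These elements are invertible, and the elements $mT_w$ span $\tH$.
The ring $\cH$ is the Iwahori--Hecke algebra at $q=-1$, with standard generators $-T_s$, and $\F\otimes\cH=\F[W]$.
Up to the same signs, $\tH$ is the algebra of Yokonuma \cite{Yokonuma} with the finite field replaced by $\R$ and cardinality replaced by the compactly supported Euler characteristic.

The generator $T_s$ will act through the space
\[
D_s=\{(b,\theta)\in\fb\times[0,\pi]\mid r_\theta^{-1}b\in\fb,\text{ and }\alpha_s(b)\le0\text{ if }\theta\in\{0,\pi\}\}
\]
and the maps $p_1,p_2\colon D_s\to\fb$ given by $p_1(b,\theta)=b$ and $p_2(b,\theta)=r_\theta^{-1}b$.
For $m\in M$, put $m\theta=\theta$ if $\alpha_s(m)=1$ and $m\theta=\pi-\theta$ if $\alpha_s(m)=-1$.
In the second case $mr_\theta m^{-1}=r_{-\theta}$ and $s(m)=mm_s$. Hence in both cases
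\begin{equation}\label{eq:twist}
r_{m\theta}^{-1}\,m=s(m)\,r_\theta^{-1}.
\end{equation}
Thus $M$ acts on $D_s$ by $m(b,\theta)=(mb,m\theta)$, and we have $p_1m=mp_1$ and $p_2m=s(m)p_2$.

\begin{lem}\label{lem:D}
The space $D_s$ is homeomorphic to $\R^d$.
The maps $p_1$ and $p_2$ are proper, and both are homeomorphisms over $\{\alpha_s>0\}$.
Orient $D_s$ so that $p_1$ has degree one, and let $t\in\ft$ satisfy $\alpha_s(t)\neq0$.
Then $p_1$ is a local homeomorphism at each point of $p_1^{-1}(t)$, and this fibre consists of
\begin{enumerate}
\item the point $(t,\pi/2)$, of local degree $1$, if $\alpha_s(t)>0$;
\item the points $(t,0),(t,\pi/2),(t,\pi)$, of local degrees $1,-1,1$, if $\alpha_s(t)<0$.
\end{enumerate}
\end{lem}
\begin{proof}
The space $\fb$ is the direct sum of an $SL_2(\R)$-stable subspace and the plane of the elements
$d\varphi_s\left(\begin{smallmatrix}a/2&c\\0&-a/2\end{smallmatrix}\right)$, where $a=\alpha_s(b)$.
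The first summand splits off from $D_s$ as a direct factor, and we omit it.
The condition $r_\theta^{-1}b\in\fb$ says that $(\cos\theta,\sin\theta)$ is an eigenvector of this matrix, that is,
\[
\sin\theta\,(a\cos\theta+c\sin\theta)=0 .
\]
So $D_s$ consists of the strip
\[
(a,c)=(\rho\sin\theta,-\rho\cos\theta),\qquad(\rho,\theta)\in\R\times[0,\pi],
\]
together with a half-plane $\{a\le0\}$ attached along each of its two boundary lines.
This is a plane.
The map $p_1$ is proper, and it is a homeomorphism over $\{a>0\}$, where $\cot\theta=-c/a$.
The same holds for $p_2$, since $p_2=p_1\iota$ for the homeomorphism $\iota(b,\theta)=(r_\theta^{-1}b,\pi-\theta)$ of $D_s$.

The fibres over $c=0$, $a\ne0$ are as listed.
On the strip, the Jacobian of $p_1$ is $\rho$, which has the sign of $a$.
Hence the local degree at $(t,\pi/2)$ is the sign of $\alpha_s(t)$.
In case (2), the two other points are interior points of the half-planes, so their local degrees are $\pm1$.
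Both are $1$ because the total degree is $1$.
\end{proof}

The orientation gives a trace map $Rp_{1*}\kk\to\kk$ of complexes of sheaves on $\fb$.
It is $M$-equivariant, because the condition that the degree be one is invariant under $M$.
We write $p_{1*}$ for this map and for all its base changes.

Let $\tG$ and $\cG$ be the derived direct images of the constant sheaf $\kk$ under the proper maps
\[
K\times\fb\longrightarrow\fg,\qquad K\times_M\fb=G\times_B\fb\longrightarrow\fg,\qquad (k,b)\longmapsto kb .
\]
They are objects of the $K$-equivariant derived category of $\fg$ \cite{BL}, in which we write $\End_K$ for endomorphisms of degree zero.
Pull-back by $(k,b)\mapsto(km,m^{-1}b)$ defines $\tau_m\in\End_K(\tG)$ for $m\in M$.
The two maps
\[
K\times D_s\longrightarrow K\times\fb,\qquad p_1(k,b,\theta)=(k,b),\qquad p_2(k,b,\theta)=(kr_\theta,r_\theta^{-1}b)
\]
commute with the maps to $\fg$, and define $\tau_s=p_{1*}p_2^*\in\End_K(\tG)$.
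By \eqref{eq:twist} they descend to maps $K\times_MD_s\to K\times_M\fb$, so $\tau_s$ is defined on $\cG$ as well.

\begin{thm}\label{thm:end}
The assignments $m\mapsto\tau_m$ and $T_s\mapsto\tau_s$ define an isomorphism $\kk\otimes\tH\cong\End_K(\tG)$.
If $\kk$ is a field, they also define an isomorphism $\kk\otimes\cH\cong\End_K(\cG)$.
\end{thm}
\begin{proof}
The manifold $G\times_B\fb$ has a $G$-invariant orientation, since $\det(\fg/\fb)\otimes\det\fb=\det\fg$ is a trivial $B$-module.
Its covering $K\times\fb$ inherits a $K$-invariant orientation.
By adjunction and base change, as in \cite[\S8.6]{CG}, $\End_K(\tG)$ is the top equivariant Borel--Moore homology of $(K\times\fb)\times_\fg(K\times\fb)$.
This fibre product is $K\times Z$, where
\[
Z=\{(k,b)\in K\times\fb\mid k^{-1}b\in\fb\},
\]
and $K$ acts by left translation on the first factor of $K\times Z$.
Thus $\End_K(\tG)=H^{BM}_d(Z;\kk)$.
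The preimage in $K$ of the Bruhat cell of $w$ consists of $|M|$ copies of $\R^{\ell(w)}$, and over it $Z$ is a vector bundle of rank $d-\ell(w)$.
So $Z$ is paved by $|\tW|$ cells, all of dimension $d$, and $\End_K(\tG)$ is free of rank $|\tW|$.

The fibre of $K\times\fb\to\fg$ over $S$ is $\{(g,g^{-1}S)\mid g\in\tW\}$.
Hence the stalk of $\tG$ at $S$ is the module of functions $f\colon\tW\to\kk$.
Let $g\in\tW$ have image $w\in W$.
Then $(\tau_mf)(g)=f(gm)$.
Since $\alpha_s(w^{-1}S)>0$ exactly when $ws>w$, Lemma~\ref{lem:D} gives
\begin{equation}\label{eq:stalk}
(\tau_sf)(g)=\begin{cases}f(g\dot s)&(ws>w),\\ f(g)-f(g\dot s)+f(gm_s)&(ws<w).\end{cases}
\end{equation}
Define $\ev\colon\End_K(\tG)\to\kk[\tW]$ by sending $\phi$ to the functional $f\mapsto(\phi f)(1)$.
For a reduced word $s_1\cdots s_l$, formula \eqref{eq:stalk} gives
\begin{equation}\label{eq:ev}
\ev(\tau_m\tau_{s_1}\cdots\tau_{s_l})=m\dot s_1\cdots\dot s_l .
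\end{equation}
So $\ev$ is a surjection between free modules of the same finite rank, and is bijective.

We may therefore check relations after applying $\ev$.
The braid relations follow from \eqref{eq:ev}.
The others follow from
\[
\ev(\tau_s\tau_m)=\dot sm=\ev(\tau_{s(m)}\tau_s),\qquad
\ev(\tau_s^2)=\dot s-m_s+m_s\dot s=\ev(\tau_s-\tau_{m_s}+\tau_{m_s}\tau_s).
\]
The resulting homomorphism takes the spanning set $\{mT_w\}$ to a basis, so it is an isomorphism.

For $\cG$, the corresponding fibre product is a union of $|W|$ connected manifolds of dimension $\dim\fg$, one over each $G$-orbit in $\cB\times\cB$.
Hence $\dim\End_K(\cG)\le|W|$, and the same argument applies with $W$ in place of $\tW$.
\end{proof}

Let $Y$ be a locally compact semialgebraic $K$-space with an equivariant map $f\colon Y\to\fg$.
We write $Y_A=f^{-1}(A)$ for $A\subset\fg$.
The space $\{(y,\theta)\mid(f(y),\theta)\in D_s\}$ has two proper maps to $Y_\fb$, namely $p_1(y,\theta)=y$ and $p_2(y,\theta)=r_\theta^{-1}y$.
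They are base changes of the maps in Lemma~\ref{lem:D}.

\begin{cor}\label{cor:action}
The natural action of $M$ and the operators $T_s=p_{1*}p_2^*$ make $H^*_c(Y_\fb;\kk)$ an $\tH$-module.
Pull-back along a proper $K$-equivariant map over $\fg$ is $\tH$-linear.
\end{cor}
\begin{proof}
We have $(K\times\fb)\times_\fg Y\cong K\times Y_\fb$.
By base change, the $K$-equivariant compactly supported cohomology of $f^*\tG$ is $H_c^*(Y_\fb;\kk)$.
The endomorphisms $\tau_m$ and $\tau_s$ induce the stated operators on it.
\end{proof}

\begin{ex}
Let $G=PGL_2(\R)$, so that $W=\{1,s\}$.
On the stalk of $\cG$ at $S$ we have $(\tau_sf)(1)=f(s)$ and $(\tau_sf)(s)=2f(s)-f(1)$.
Thus $\tau_s$ is unipotent of infinite order, and modulo $2$ it exchanges the two points of the fibre.
\end{ex}

\section{Real Hessenberg varieties}\label{sec:hess}
A \emph{Hessenberg space} is a $B$-stable subspace $\fh\subset\fg$ containing $\fb$.
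The associated split real regular semisimple Hessenberg variety is
\[
X_\fh^\R=\{gB\in\cB\mid g^{-1}S\in\fh\}.
\]
It is the real locus of a smooth projective variety $X_\fh$, and $M$ acts on it by left multiplication.
We have $X_\fb=W$ and $X^\R_\fg=\cB$.
For $\fh=\fb\oplus\bigoplus_s\fg_{-\alpha_s}$, the variety $X_\fh$ is the toric variety of the Weyl chambers \cite{DPS}.

We recall some known facts.
Let $m\in M$, and let $X=X^m_\fh$ be the fixed locus of $m$; the case $m=1$ gives $X_\fh$.
We write $H_T^*$ for equivariant cohomology with respect to the maximal compact subgroup of the complexification of $T$.
\begin{itemize}
\item The variety $X$ is paved by affine spaces, and its set of torus fixed points is $W$ \cite{DPS}.
So $H_T^*(X;\kk)$ is free over $H_T^*(\mathrm{pt};\kk)$ and surjects onto $H^*(X;\kk)$.
Since the centre is connected, every root is primitive in the character lattice.
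Hence the restriction $H_T^*(X;\kk)\to\Map(W,H_T^*(\mathrm{pt};\kk))$ is injective.
\item For $\kk=\Z$, the image consists of the maps $f$ such that $\beta$ divides $f(v)-f(s_\beta v)$ whenever $\beta$ is a root with $\beta(m)=1$ and $\fg_{\pm v^{-1}\beta}\subset\fh$ \cite{HHH}.
Therefore the stabilizer of $m$ in $W$ acts on the rings $H^*_T(X;\kk)$ and $H^*(X;\kk)$ by the \emph{dot action} \cite{Tymoczko}
\begin{equation}\label{eq:dot}
(w\cdot f)(v)=w\big(f(w^{-1}v)\big).
\end{equation}
\item Complex conjugation makes $X$ a conjugation space with a compatible torus action.
By \cite[\S\S7--8]{HHP}, there are ring isomorphisms
\[
\kappa\colon H^{2*}(X;\F)\to H^*(X^\R;\F),\qquad \kappa\colon H_T^{2*}(X;\F)\to H^*_M(X^\R;\F),
\]
which are natural and compatible with each other.
In particular, $H^*_M(X^\R;\F)$ surjects onto $H^*(X^\R;\F)$, embeds in $\Map(W,H^*(BM;\F))$, and is stable under \eqref{eq:dot}.
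\end{itemize}

Let $P\supset B$ be a parabolic subgroup stabilizing $\fh$.
We apply Corollary~\ref{cor:action} to
\[
Y=G\times_P\fh=\{(gP,x)\in G/P\times\fg\mid g^{-1}x\in\fh\}.
\]
For $P=B$ the fibre $Y_S$ is $X_\fh^\R$; a larger $P$ is needed only in Section~\ref{subsec:noW}.
Let $\epsilon(m)=\prod_{\alpha>0}\alpha(m)$ be the orientation character of the $M$-module $\fb$.
It is $W$-invariant, and $\epsilon(m_s)=1$ because $\sum_{\alpha>0}\langle\alpha,\alpha_s^\vee\rangle=2$.

\begin{lem}\label{lem:fibre}
For every subgroup $C\subset M$ there is an isomorphism of equivariant cohomology groups
\[
H^i_C(Y_S;\kk)\cong H^{i+d}_{C,c}(Y_\fb;\kk\otimes\epsilon).
\]
It is linear over $H^*(BC;\kk)$ and natural in $C$, $\kk$, $\fh$ and $P$.
For $C=1$ it is $M$-equivariant.
\end{lem}
\begin{proof}
Let $x\in\fh$ be regular semisimple.
With respect to a nondegenerate invariant form, the orthogonal complement of $\fh+[\fg,x]$ lies both in $\fh^\perp\subset\fu$ and in the centralizer of $x$, so it is zero.
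Thus $Y\to\fg$ is a proper submersion over the regular semisimple elements.
These include the convex open subset $\fb^+=\ft^++\fu$ of $\fb$, so $Y_{\fb^+}\to\fb^+$ is a trivial bundle.
Consider the maps
\[
H_C^i(Y_S;\kk)\longleftarrow H_C^i(Y_{\fb^+};\kk)\longrightarrow H^{i+d}_{C,c}(Y_{\fb^+};\kk\otimes\epsilon)\longrightarrow H^{i+d}_{C,c}(Y_\fb;\kk\otimes\epsilon)
\]
given by restriction, multiplication by the Thom class of $\fb^+$, and extension by zero.
It suffices to show that they are isomorphisms for $C=1$, and this is clear for the first two.

Let $U_w\subset U$ be a subgroup acting simply transitively on the Bruhat cell $UwP/P$.
The map $(u,x)\mapsto(uwP,ux)$ identifies the part of $Y_\fb$ over this cell with
\[
U_w\times(\fb\cap w\fh)=U_w\times\ft\times(\fu\cap w\fh).
\]
The corresponding part of $Y_{\fb^+}$ is obtained by replacing $\ft$ with $\ft^+$.
So extension by zero is an isomorphism over each cell, and the five lemma finishes the proof.
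\end{proof}

We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $\fh$ be any Hessenberg space.
\begin{enumerate}
\item The action of $M$ on $H^i(X^\R_\fh;\kk)$ extends to an action of $\tH$, which commutes with change of coefficients and with restriction to $X^\R_{\fh'}$ for $\fh'\subset\fh$.
\item For $\kk=\F$ the action factors through $\F[W]$, and $\kappa\colon H^{2i}(X_\fh;\F)\to H^i(X_\fh^\R;\F)$ carries the dot action to it.
\end{enumerate}
\end{thm}
\begin{proof}
By the properties of $\epsilon$, the assignments $m\mapsto\epsilon(m)m$ and $T_s\mapsto T_s$ define an automorphism of $\tH$.
So (1) follows from Corollary~\ref{cor:action} and Lemma~\ref{lem:fibre}.

By \eqref{eq:twist}, the equivariance of the trace map, and Lemma~\ref{lem:fibre}, the formula $p_{1*}p_2^*$ also defines maps
\begin{equation}\label{eq:equiv}
T_s\colon H^*_{s(C)}(X_\fh^\R;\kk)\longrightarrow H^*_C(X_\fh^\R;\kk)\qquad(C\subset M).
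\end{equation}
They commute with restriction to subgroups, with restriction to smaller Hessenberg spaces, and with Bockstein sequences.
By the projection formula, $T_s(\lambda\xi)=s(\lambda)T_s(\xi)$ for $C=M$ and $\lambda\in H^*(BM;\kk)$.

We claim that $T_s$ acts on $H^*_M(X^\R_\fh;\F)$ by \eqref{eq:dot}.
Since restriction to $X_\fb^\R=W$ is injective, we may assume $\fh=\fb$.
The module $\Map(W,H^*(BM;\F))$ is generated by the characteristic functions $\delta_v$ of points.
So it is enough to prove $T_s\delta_v=\delta_{sv}$ in $H^0(X_\fb^\R;\F)=H_c^d(Y_\fb;\F)$.

Over the regular semisimple elements of $\fb$, the space $Y_\fb$ is a disjoint union of $|W|$ sheets, one over each Bruhat cell.
For regular $t\in\ft$, let $[v,t]\in H^d_c(Y_\fb;\F)$ be the class of the manifold point $(vB,t)$.
Then $\delta_v=[v,S]$.
The Zariski closure of the $v'$th sheet is a real algebraic set of dimension $d$, so it has a mod $2$ fundamental class \cite{BH}.
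It meets no other sheet, so its pairing with $[v,t]$ is $1$ if $v=v'$ and $0$ otherwise.
As the classes $[v,S]$ form a basis, we obtain $[v,t]=[v,S]$ for every regular $t$.
By Lemma~\ref{lem:D}, the only preimage of $(vB,S)$ under $p_2$ is $((svB,sS),\pi/2)$, and both $p_1$ and $p_2$ are local homeomorphisms there.
Hence
\[
T_s[v,S]=[sv,sS]=[sv,S],
\]
which proves the claim.

Finally, $H^*_M(X_\fh^\R;\F)\to H^*(X_\fh^\R;\F)$ is surjective.
So $M$ acts trivially on the target, and (2) follows from the claim.
\end{proof}

For a character $\chi\in\widehat M=\Hom(M,\pm1)$, we denote $\chi$-eigenspaces by a subscript.
The invertibility of $T_w$ gives the following symmetry.

\begin{cor}
For all $i$, $\chi\in\widehat M$ and $w\in W$, we have $H^i(X^\R_\fh;\Z[\frac12])_\chi\cong H^i(X^\R_\fh;\Z[\frac12])_{w\chi}$.
\end{cor}

\begin{rem}\label{rem:toric}
In the toric case, the eigenspace decomposition is the decomposition over the row space of the characteristic matrix used in \cite{CCK}, and the corollary follows from the geometric action of $W$.
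That action normalizes $M$ and permutes the fixed points by left multiplication, so it also induces \eqref{eq:dot}.
Thus the representation of \cite{CCK} and that of Theorem~\ref{thm:main} agree modulo $2$.
\end{rem}

\begin{rem}
Lemma~\ref{lem:fibre} holds with the same proof for the covering $Y=K\times\fh$ of $G\times_B\fh$.
Taking $M$-invariants gives an action of $\cH$ on $H^*(M\backslash Y_S;\Z[\frac12])$.
For $GL_n$, the space $M\backslash Y_S$ is the manifold of real symmetric matrices in $\fh$ with the spectrum of $S$, studied in \cite{DP}.
\end{rem}

\subsection{Computation of characters}
Fix an embedding of groups $\overline{\mathbb F}_2^\times\to\C^\times$.
For an automorphism $y$ of a finite dimensional $\F$-vector space $V$, the \emph{Brauer trace} $\br(y\mid V)$ is the sum of the images of its eigenvalues.
It is additive in exact sequences.
For an automorphism of a lattice in a $\Q$-vector space, we define the Brauer trace by reduction modulo $2$.
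It does not depend on the lattice, and it is the usual trace if $y$ has finite odd order.

Let $V$ be a finite dimensional $\Q\otimes\tH$-module, and let $L\subset V$ be an $\tH$-stable lattice.
The lattice $\bigoplus_\chi(L\cap V_\chi)$ is again stable, and $M$ acts trivially on its reduction $\overline V=\bigoplus_\chi\overline V_\chi$ modulo $2$.
So $\overline V$ is an $\F[W]$-module with $w\overline V_\chi=\overline V_{w\chi}$.
For $m\in M$ and $w\in W$ of odd order with $w(m)=m$, we define
\begin{equation}\label{eq:gamma}
\gamma(m,w\mid V)=\br(T_w\mid V^{m=1})-\br(T_w\mid V^{m=-1})=\sum_{\chi=w\chi}\chi(m)\br(w\mid\overline V_\chi).
\end{equation}
The second equality holds because summands permuted in a nontrivial cycle contribute zero.
The number $\gamma(m,w\mid V)$ is the analogue of the trace of $mw$ on a representation of $M\rtimes W$.

\begin{thm}\label{thm:character}
Let $m\in M$, and let $w\in W$ be an element of odd order fixing $m$. Then
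\[
\sum_i(-1)^i\gamma\big(m,w\mid H^i(X^\R_\fh;\Q)\big)=\sum_i(-1)^i\tr\big(w\mid H^{2i}(X^m_\fh;\Q)\big),
\]
where $w$ acts on the right hand side by the dot action.
\end{thm}
\begin{proof}
Write $X=X^\R_\fh$, and let $F\subset X$ be the fixed set of $m$. Put
\[
b_j=\br(w\mid H^j(X;\F)),\qquad c_j=\br(w\mid H^j(F;\F)).
\]
The integral cohomology of $X_\fh^m$ is free, so by $\kappa$ the right hand side of the theorem is $\sum(-1)^jc_j$.

Let $C=\langle m\rangle$.
Composing the maps \eqref{eq:equiv} along a reduced expression, we obtain an operator $T_w$ on $A^i=H^i_C(X;\Z)$ and on $H_C^i(X;\F)$.
By the Leray--Hirsch theorem the latter group is a quotient of $H^i_M(X;\F)$, so $T_w$ acts on it through \eqref{eq:dot}.
Put
\[
a_i=\br(T_w\mid A^i\otimes\Q)=\br(T_w\mid H^i(X;\Q)^{m=1}),\qquad t_i=\br(T_w\mid A^i[2]),
\]
where $A^i[2]$ is the kernel of multiplication by $2$.
On a finite module, the kernel and the cokernel of this map have the same composition factors.
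So the exact sequence $0\to A^i/2\to H_C^i(X;\F)\to A^{i+1}[2]\to0$ gives
\begin{equation}\label{eq:uct}
\br(T_w\mid H^i_C(X;\F))=a_i+t_i+t_{i+1}.
\end{equation}
For $m=1$, the alternating sum of \eqref{eq:uct} is
\begin{equation}\label{eq:euler}
\sum(-1)^i\br(T_w\mid H^i(X;\Q))=\sum(-1)^ib_i,
\end{equation}
which is the theorem in that case.

Assume $m\ne1$, and write $H^*(BC;\F)=\F[u]$.
Since $w$ has odd order, we have $M=C\times M'$ with $M'$ stable under $w$.
Then $H_M^*(F;\F)=\F[u]\otimes H^*_{M'}(F;\F)$.
The second factor consists of the classes whose restrictions to $W$ take values in $H^*(BM';\F)$, so it is stable under $w$.
It follows that the restriction map
\[
H_C^*(X;\F)\longrightarrow H_C^*(F;\F)=\F[u]\otimes H^*(F;\F)
\]
carries $T_w$ to $1\otimes w$.

Let $i>\dim X$.
The restriction map is bijective in degree $i$, because $C$ acts freely on $X\setminus F$.
By the transfer, $A^i$ and $A^{i+1}$ are killed by $2$.
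Hence reduction modulo $2$ identifies $A^i$ with the kernel of $Sq^1$ on $H^i_C(F;\F)$.
A class $\sum_ju^{i-j}x_j$, with $x_j\in H^j(F;\F)$, lies in this kernel if and only if $x_j=Sq^1x_{j-1}$ whenever $i-j$ is odd.
So the projection to the components with $i-j$ even is an equivariant isomorphism, and
\[
t_i=\sum_{j\equiv i\ (2)}c_j\qquad(i>\dim X).
\]

The module $H_C^*(X;\F)$ is free over $\F[u]$, and its quotient by $u$ is $H^*(X;\F)$.
So the left hand side of \eqref{eq:uct} is $b_0+\cdots+b_i$.
Taking the alternating sum over $0\le i\le N$ with $N\ge\dim X$, and using $t_0=0$, we get
\[
(-1)^N\sum_{j\equiv N\ (2)}b_j=\sum_i(-1)^ia_i+(-1)^N\sum_{j\not\equiv N\ (2)}c_j .
\]
Adding these equations for one even and one odd value of $N$ gives
\[
\sum(-1)^jc_j=2\sum(-1)^ia_i-\sum(-1)^jb_j .
\]
By \eqref{eq:gamma} and \eqref{eq:euler}, this is the left hand side of the theorem.
\end{proof}

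\subsection{Type $A$ representation}
Let $G=GL_n(\R)$, so that $W=\Sym_n$ and $M=\{\pm1\}^n$, and write $\cH_n$ for $\cH$.
A nondecreasing function $h\colon[n]\to[n]$ with $h(i)\ge i$ defines the Hessenberg variety
\[
X_h^\R=\{F_1\subset\cdots\subset F_n=\R^n\mid SF_i\subset F_{h(i)}\text{ for all }i\}.
\]
Let $\Gamma$ be the graph on $[n]$ with edges $\{i,j\}$ for $i<j\le h(i)$, and let $\Gamma[I]$ be the subgraph induced on $I\subset[n]$.
The \emph{chromatic quasisymmetric function} is
\[
\sX_\Gamma(q)=\sum_c q^{\mathrm{asc}(c)}x_{c(1)}\cdots x_{c(n)},
\]
where $c$ runs over the proper colourings of $\Gamma$ by positive integers, and $\mathrm{asc}(c)$ counts the edges $i<j$ with $c(i)<c(j)$.
For the graph with no vertices it is $1$.
We use the standard notation $e_k,h_k,p_k,s_\lambda,\omega$ for symmetric functions.

\begin{thm}[{\cite{BC,GP}}]\label{thm:BC}
The Frobenius characteristic of the dot action on $H^{2i}(X_h;\Q)$ is the coefficient of $q^i$ in $\omega\sX_\Gamma(q)$.
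\end{thm}

We identify a subset $\chi\subset[n]$ with the character $m\mapsto\prod_{i\in\chi}m_i$, and put $\chi_a=\{n-a+1,\ldots,n\}$.
Let $V$ be a finite dimensional $\Q\otimes\tH$-module.
Since $\chi_a(m_s)=1$ for $s\in\Sym_{n-a}\times\Sym_a$, the space $V_{\chi_a}$ is a module over $\cH_{n-a}\otimes\cH_a$.
We define a symmetric function in two sets of variables by
\[
\ch V=\sum_{a=0}^n\frac1{(n-a)!\,a!}\sum_{(w',w'')}\br\big((w',w'')\mid\overline V_{\chi_a}\big)\,p_{w'}(x)\,p_{w''}(y).
\]
Here $(w',w'')$ runs over the elements of odd order in $\Sym_{n-a}\times\Sym_a$, and $p_w$ is the power sum indexed by the cycle type of $w$.
A tensor product of Specht modules of shapes $\lambda$ and $\mu$ contributes $\bar s_\lambda(x)\bar s_\mu(y)$, where the bar means that all even power sums are set to zero.

The function $\ch V$ determines the composition factors of every $V_{\chi_a}$.
Indeed, the split algebras $\Q\otimes\cH_k$ and $\F[\Sym_k]$ have the same number of simple modules, and the Specht modules span both Grothendieck groups \cite[Chapter~3]{Mathas}.
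So reduction modulo $2$ is an isomorphism between these groups.

For a symmetric function $f$, let $f^+$ and $f^-$ be its images under the ring homomorphisms
\[
p_k\longmapsto\tfrac12\big(p_k(x)\pm p_k(y)\big)\quad(k\text{ odd}),\qquad p_k\longmapsto0\quad(k\text{ even}).
\]

\begin{thm}\label{thm:SW}
For every Hessenberg function $h$,
\[
\sum_i(-1)^i\ch H^i(X^\R_h;\Q)=\sum_{I\sqcup J=[n]}\sX_{\Gamma[I]}(-1)^+\,\sX_{\Gamma[J]}(-1)^- .
\]
\end{thm}
\begin{proof}
Let $w\in\Sym_n$ have odd order.
An element $m$ fixed by $w$ takes a constant value $m_c$ on each cycle $c$ of $w$.
A character $\chi$ fixed by $w$ is a union of cycles, and $\chi(m)=\prod_{c\subset\chi}m_c$ because the cycles have odd length.
Hence \eqref{eq:gamma} gives
\[
\sum_{m=w(m)}\gamma(m,w\mid V)\prod_c\frac{p_{|c|}(x)+m_cp_{|c|}(y)}2
=\sum_{\chi=w\chi}\br(w\mid\overline V_\chi)\prod_{c\not\subset\chi}p_{|c|}(x)\prod_{c\subset\chi}p_{|c|}(y).
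\]
Sum over $w$, divide by $n!$, and collect conjugate terms.
The right hand side becomes $\ch V$.
With $m^{(a)}=(1^{n-a},(-1)^a)$, we obtain
\begin{equation}\label{eq:fourier}
\ch V=\sum_{a=0}^n\frac1{(n-a)!\,a!}\sum_{(w',w'')}\gamma\big(m^{(a)},(w',w'')\mid V\big)\,p_{w'}^+\,p_{w''}^- .
\end{equation}

A complex flag fixed by $m^{(a)}$ splits as $F_i=F_i^+\oplus F_i^-$ along the eigenspaces of $m^{(a)}$.
Let $I$ and $J$ be the sets of indices at which $F_i^+$ and $F_i^-$ grow.
The conditions $SF_i\subset F_{h(i)}$ are then the Hessenberg conditions of $\Gamma[I]$ on $F^+$ and of $\Gamma[J]$ on $F^-$.
So the fixed locus of $m^{(a)}$ in $X_h$ is the disjoint union, over $I\sqcup J=[n]$ with $|J|=a$, of the products of the Hessenberg varieties of $\Gamma[I]$ and $\Gamma[J]$.
By \eqref{eq:dot}, the group $\Sym_{n-a}\times\Sym_a$ acts on the cohomology of each product by the tensor product of the two dot actions.
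Now substitute Theorems~\ref{thm:character} and~\ref{thm:BC} into \eqref{eq:fourier}, and note that $(\omega f)^\pm=f^\pm$.
\end{proof}

\begin{ex}
Let $h(i)=\min(i+1,n)$, so that $\Gamma$ is the path $P_n$ and $X_h^\R$ is the real toric variety of type $A_{n-1}$.
By the formula for paths in \cite{SW},
\[
\Phi:=\sum_{n\ge0}\sX_{P_n}(-1)=\Big(\sum_{k\ge0}e_k\Big)\Big/\Big(\sum_{k\ge0}e_{2k}\Big).
\]
Put $\sigma=\sum_{k\text{ odd}}p_k/k$. Then $1/\Phi^\pm=\frac12\big(1+\exp(-\sigma(x)\mp\sigma(y))\big)$.
A decomposition $I\sqcup J$ cuts a path into alternating runs.
So the sum over $n$ of the right hand side of Theorem~\ref{thm:SW} is
\[
\Big(\frac1{\Phi^+}+\frac1{\Phi^-}-1\Big)^{-1}=\frac{\exp\sigma(x)}{\cosh\sigma(y)}
=\sum_{k\ge0}\bar h_k(x)\sum_{r\ge0}(-1)^r\bar s_{\zeta_r}(y),
\]
where $\zeta_r$ is the skew hook with $2r$ boxes and descent set $\{1,3,\ldots,2r-1\}$.
By \cite[\S3.2]{CCK}, the eigenspace $H^r(X_h^\R;\Q)_\chi$ vanishes unless $|\chi|=2r$. Therefore
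\[
\ch H^r(X^\R_h;\Q)=\bar h_{n-2r}(x)\,\bar s_{\zeta_r}(y).
\]
This is the Hecke algebra counterpart of the induced Foulkes representation found in \cite{CCK}.
\end{ex}

\subsection{Non-existence of a Weyl group action}\label{subsec:noW}
By Remark~\ref{rem:toric}, in the toric case the mod $2$ dot action comes from an integral action of $W$.
We show that this fails in general.

\begin{thm}\label{thm:noW}
Let $h=(5,6,6,6,6,6)$.
Then $H^4(X_h^\R;\Q)$ has dimension $4$, and for $w\in\Sym_6$ of odd order the Brauer trace of $T_w$ on it is $\mathrm{fix}(w)-2$, where $\mathrm{fix}(w)$ is the number of fixed points of $w$.
Consequently, there is no action of $\Sym_6$ on $H^4(X^\R_h;\Z)$ for which the reduction map to $H^4(X^\R_h;\F)$, with the dot action, is equivariant.
\end{thm}
\begin{proof}
The Hessenberg space is stable under the parabolic subgroup $P$ of type $(1,4,1)$.
So $X^\R_h$ is the bundle of complete flags in $E=F_5/F_1$ over the closed $8$-manifold
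\[
Z=\{F_1\subset F_5\subset\R^6\mid SF_1\subset F_5\}.
\]
By Corollary~\ref{cor:action} and Lemma~\ref{lem:fibre}, $\tH$ acts on $H^*(Z;\kk)$, and pull-back to $X_h^\R$ is $\tH$-linear.

We first compute the rational cohomology of $Z$ from the map $f\colon Z\to\R P^5$ which remembers $F_1$.
Its fibre is $\R P^4$ over the set $\Sigma$ of the six eigenlines of $S$.
Elsewhere it is the space $\R P^3$ of hyperplanes in $\R^6/(F_1\oplus SF_1)$.
These quotients form an orientable vector bundle, since $SF_1\cong F_1$.
The Leray spectral sequence therefore has the two rows
\[
E_2^{p,0}=H^p(\R P^5;\Q),\qquad E_2^{p,3}=H^p(\R P^5,\Sigma;\Q).
\]
Its nonzero terms have total degrees $0,4,5,8$ and dimensions $1,5,1,1$.
So $Z$ is connected and orientable, and $H^3(Z;\Q)=0$.
Poincar\'e duality gives $H^5(Z;\Q)=0$.
Hence the nonzero Betti numbers of $Z$ are $1,4,1$, in degrees $0,4,8$.

The orientation system $\Q_E$ of $E$ is nontrivial on each fibre of $f$.
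So the same spectral sequence shows that $H^*(Z;\Q_E)$ is concentrated in degree $4$.
The manifold of complete flags in $\R^4$ is the quotient of $S^3\times S^3$ by a finite subgroup.
Its rational cohomology lies in degrees $0,3,6$, and in degree $3$ it gives the local system $\Q\oplus\Q_E$ on $Z$.
The generator of the summand $\Q$ transgresses to a multiple of the first Pontryagin class of $E$.
This class vanishes rationally, because the sum of $E$ and two line bundles is trivial.
The Leray spectral sequence of $X_h^\R\to Z$ now gives $H^4(X^\R_h;\Q)\cong H^4(Z;\Q)$.

Next we compute the character.
The graph $\Gamma$ is the complete graph with the edge $\{1,6\}$ removed.
In a proper colouring only the vertices $1$ and $6$ can share a colour, and then each other vertex forms an ascent with exactly one of them.
Thus $\sX_\Gamma(q)-[4]_q!\,q^4e_5e_1$ is a multiple of $e_6$.
By the Leray--Hirsch theorem, $H^*(X_h^\R;\F)$ is free over $H^*(Z;\F)$ on monomials in the Stiefel--Whitney classes of the tautological line bundles, with degree generating function $[4]_q!$.
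These classes are fixed by \eqref{eq:dot}.
By Theorems~\ref{thm:main} and~\ref{thm:BC}, it follows that
\[
\sum_iq^i\br(w\mid H^i(Z;\F))-q^4\,\mathrm{fix}(w)
\]
is the same for all $w$ of odd order.
Put $q=-1$, and apply to $Z$ the universal coefficient argument which gave \eqref{eq:euler}.
The Brauer trace on a one dimensional rational module is $1$.
So $\br(T_w\mid H^4(Z;\Q))-\mathrm{fix}(w)$ is constant, and taking $w=1$ shows that the constant is $-2$.

Finally, let $L$ be the quotient of $H^4(X^\R_h;\Z)$ by its torsion subgroup.
Then $L/2L$ is the image of $H^4(X^\R_h;\Z)$ in $H^4(X^\R_h;\F)$ modulo the image of the torsion subgroup.
So a compatible action of $\Sym_6$ would induce the same action on $L/2L$ as $\tH$ does.
A $3$-cycle would then have trace $1$ on the lattice $L$ of rank $4$.
This is impossible, because every complex representation of $\Sym_6$ of dimension less than $5$ is trivial on the alternating group.
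\end{proof}

\section{Real Springer fibres}\label{sec:springer}
In this section $\kk$ is an arbitrary field.
Let $\cN\subset\fg$ be the real nilpotent cone.
For $x\in\cN$ with $G$-orbit $O$, the \emph{real Springer fibre} is $\cB_x=\{gB\mid g^{-1}x\in\fu\}$.
It is the real locus of a complex variety of dimension $d_x=\dim\cB-\frac12\dim O$ \cite[\S3.3]{CG}, so $\dim\cB_x\le d_x$.
We put $V_x=H_{d_x}(\cB_x;\kk)$.

Let $\cS$ be the derived direct image of $\kk$ under $G\times_B\fu\to\cN$. Its stalk at $x$ is $H^*(\cB_x;\kk)$.
For a parabolic subgroup $P\supset B$ with Lie algebra $\fp$, let $\cG_P$ be the derived direct image of $\kk$ under $G\times_P\fp\to\fg$.
We identify $\fg$ with its dual and use the $K$-equivariant Fourier--Sato transform.
It is an equivalence on conic complexes and commutes with proper direct images along the base.
It takes the constant sheaf of a subbundle to the constant sheaf of its annihilator, shifted and twisted by the orientation sheaf of the subbundle \cite[\S3.7]{KS}.
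Hence the transform of $\cG_P$ is supported on $G\cdot\fp^\perp$.
For $P=B$ the twist is the orientation sheaf of $\cB$.
This manifold is orientable, since the sum of the positive roots is twice a weight.
So the transform of $\cG$ is $\cS$, up to a shift and a character of $K$, and Theorem~\ref{thm:end} gives
\[
A:=\kk\otimes\cH\cong\End_K(\cS).
\]
In particular, $H^*(\cB_x;\kk)$ is a left $A$-module and $V_x$ is a right $A$-module.

We review the facts on Specht modules that we need; see \cite[Theorems 3.20 and 3.43]{Mathas}.
Let $G=GL_n(\R)$.
For $\nu\vdash n$, let $\nu'$ be the conjugate partition, let $f^\nu$ be the number of standard tableaux of shape $\nu$, and put
\[
z_\nu=\sum_{w\in\Sym_\nu}(-1)^{\ell(w)}T_w .
\]
Let $\Lambda$ be a set of partitions of $n$ which is closed upwards in the dominance order.
The two-sided ideal $N_\Lambda\subset A$ generated by $\{z_\nu\mid\nu\in\Lambda\}$ has dimension $\sum_{\nu\in\Lambda}(f^\nu)^2$.
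If $\nu$ is minimal in $\Lambda$, the right module $N_\Lambda/N_{\Lambda\setminus\{\nu\}}$ is a direct sum of $f^\nu$ copies of the \emph{Specht module} $S^\nu$, in Murphy's convention.
If $\nu'$ has distinct parts, then $S^\nu$ has a unique simple quotient, and these quotients form a complete list of pairwise non-isomorphic simple $A$-modules.

\begin{thm}\label{thm:springer}
\begin{enumerate}
\item For every $G$, each simple right $\kk\otimes\cH$-module is a composition factor of $V_x$ for some $x\in\cN$.
\item If $G=GL_n(\R)$ and $x$ has Jordan type $\lambda$, then $V_x\cong S^{\lambda'}$.
\end{enumerate}
\end{thm}
\begin{proof}
We filter $A$ by supports, as is done for the complex Steinberg variety in \cite[\S3.5]{CG}.
Let $\cE=R\mathcal{H}om(\cS,\cS)$, so that $A=H^0_K(\cN;\cE)$.
Let $i\colon O\to\cN$ be the inclusion of the orbit of $x$.
Then $i^!\cE=R\mathcal{H}om(i^*\cS,i^!\cS)$, and all these complexes have locally constant cohomology on $O$.
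The complex $i^*\cS$ lies in degrees at most $d_x$.
Since $G\times_B\fu=T^*\cB$ is orientable, Verdier duality shows that the stalk of $i^!\cS$ in degree $j$ is $H_{2d_x-j}(\cB_x;\kk)$.
So $i^!\cS$ lies in degrees at least $d_x$.
Hence $i^!\cE$ has no cohomology in negative degrees, and its stalk in degree zero is $\Hom(H^{d_x}(\cB_x;\kk),V_x)$.
As $K$ permutes the components of $O$ transitively, we obtain an embedding of right $A$-modules
\[
H^0_K(O;i^!\cE)\hookrightarrow V_x^{\oplus\dim V_x}.
\]

Number the finitely many orbits $O_j\ni x_j$ so that each $C_j=O_1\cup\cdots\cup O_j$ is closed.
Let $A_j\subset A$ be the two-sided ideal of the endomorphisms which vanish on $\cN\setminus C_j$.
By the vanishing in negative degrees, $A_j$ is the degree zero equivariant cohomology of $\cE$ with supports in $C_j$.
The long exact sequence for supports then gives
\begin{equation}\label{eq:layer}
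A_j/A_{j-1}\hookrightarrow V_{x_j}^{\oplus\dim V_{x_j}}.
\end{equation}
Every simple module is a composition factor of $A$, so (1) follows.

Now let $G=GL_n(\R)$, and number the Jordan types $\lambda^1,\lambda^2,\ldots$ along a linear extension of the dominance order, starting from $(1^n)$.
Let $P$ be the parabolic subgroup of type $\nu$.
The map $\pi\colon G\times_B\fb\to G\times_P\fp$ is a proper map between invariantly oriented manifolds of the same dimension.
So $\pi^*\pi_*$ is an endomorphism of $\cG$ which factors through $\cG_P$.
The fibre of $\pi$ over $(P,S)$ consists of the points $(wB,S)$ with $w\in\Sym_\nu$.
Up to a common sign, the local degree at $(wB,S)$ is the sign of the determinant of $\mathrm{ad}(w^{-1}S)$ on $\fp/\fb$, and hence is $(-1)^{\ell(w)}$.
By \eqref{eq:ev} and the injectivity of $\ev$, we get $\pi^*\pi_*=\pm z_\nu$.
Thus $z_\nu$, as an endomorphism of $\cS$, vanishes outside $G\cdot\fp^\perp$.
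The elements of this closed set have Jordan type dominated by $\nu'$. It follows that
\[
N_{\Lambda_j}\subset A_j,\qquad\text{where }\Lambda_j=\{(\lambda^1)',\ldots,(\lambda^j)'\}.
\]

The affine paving of the Springer fibre of type $\lambda$ in \cite{Spaltenstein} is defined over $\R$, and has $f^\lambda$ cells of top dimension.
So $\dim V_{x_j}\le f^{\lambda^j}$, and \eqref{eq:layer} gives
\[
\dim A_j\le\sum_{k\le j}(f^{\lambda^k})^2=\dim N_{\Lambda_j}.
\]
Therefore $A_j=N_{\Lambda_j}$ and $\dim V_{x_j}=f^{\lambda^j}$ for all $j$, and \eqref{eq:layer} is an isomorphism.
For $x$ of type $\lambda$ we obtain $(S^{\lambda'})^{\oplus f^\lambda}\cong V_x^{\oplus f^\lambda}$, and (2) follows from the Krull--Schmidt theorem.
\end{proof}

\begin{cor}
Let $x\in\mathfrak{gl}_n(\R)$ be nilpotent of Jordan type $\lambda$.
Then $H_{d_x}(\cB_x;\Z)$ is free of rank $f^\lambda$.
If $\lambda$ has distinct parts, then $V_x$ has a unique simple quotient, and every simple $\kk\otimes\cH_n$-module arises in this way from exactly one such $\lambda$.
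\end{cor}

\begin{ex}
For $\lambda=(n-1,1)$, the fibre $\cB_x$ is a chain of $n-1$ circles, and its first homology is $S^{(2,1^{n-2})}$.
For $n=6$ and $\kk=\Q$, the simple quotient of this module has dimension $4$ and Brauer character $\mathrm{fix}(w)-2$.
This is the character which obstructs a Weyl group action in Theorem~\ref{thm:noW}.
\end{ex}

\end{document}
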